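# Representations of abstract copolarity 7, 8 and 9: a short proof and a missing case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gomes and Gorodski stated a classification of the irreducible representations of compact connected Lie groups of abstract copolarity 7, 8 or 9. We replace their case analysis by one elementary inequality for the eigenspaces of an involution. The argument also shows that their statement is false in abstract copolarity 9, where exactly one orbit space is missing. We prove the corrected theorem and give two counterexamples to the original statement.

## 1. Introduction

A representation $(G,V)$ is a closed subgroup $G\subset O(V)$; finite kernels are ignored when groups are named. We write $G^0$ for the identity component, $\mathfrak g$ for the Lie algebra, and $c=\dim V/G$ for the cohomogeneity. All dimensions are real.

A *reduction* of $(H,W)$ is a representation $(G,V)$ with $\dim G<\dim H$ and $V/G$ isometric to $W/H$. If one exists, $(H,W)$ is *non-reduced*. A reduction is *minimal* if $\dim G$ is as small as possible, and this dimension is the *abstract copolarity*. A representation is

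- *polar* if it has the orbit space of a representation of a finite group;
- *toric* if it has a minimal reduction with $G^0$ a torus;
- *q-toric* if it is non-polar and has a reduction with $G^0=Sp(1)^k$, up to covering, for some $k>0$.

**Previous results.** Gorodski and Lytchak [GL] proved that a non-polar, non-reduced irreducible representation of a connected group is toric if its abstract copolarity is at most 6. They showed that $(U(3)\times Sp(2),\mathbb C^3\otimes\mathbb C^4)$ is a non-toric example of abstract copolarity 7. The toric and q-toric representations were listed in [GL2] and [GG].

The main theorem of Gomes and Gorodski [GoG, Theorem 1.1] asserts that, under the hypotheses of Theorem A below, one of (i)–(iii) holds. Their proof treats three Lie algebras, each for connected and for disconnected groups. It uses normal forms of involutions on $V$, weight multiplicities of $SU(3)$, an index criterion of Schwarz, and the tables of Andreev–Vinberg–Élashvili. One of its cases also follows from the classification in [GKW].

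**What is new.** That assertion cannot be proved as written, because it is false. One alternative must be added. Put

$$V_*=\mathfrak{sl}_3(\mathbb C),\qquad K_*=\{Z\mapsto \lambda gZg^{-1}:\lambda\in U(1),\ g\in SU(3)\},\qquad G_*=K_*\cup K_*\tau,$$

where $\tau(Z)=Z^T$. Thus $K_*\cong U(1)\times PSU(3)$ and $\dim G_*=9$.

**Theorem A.** *Let $(H,W)$ be a non-polar, non-reduced, irreducible representation of a compact connected Lie group, of abstract copolarity 7, 8 or 9. Then one of the following holds:*

*(i) it is toric;*

*(ii) it is q-toric;*

*(iii) it is equivalent to $(U(3)\times Sp(2),\mathbb C^3\otimes_{\mathbb C}\mathbb C^4)$;*

*(iv) it has $(G_*,V_*)$ as a minimal reduction.*

**Theorem B.** *The irreducible representations*
$$(SO(2)\times Sp(3),\ \mathbb R^2\otimes\mathbb R^{14})\qquad\text{and}\qquad(SO(2)\times F_4,\ \mathbb R^2\otimes\mathbb R^{26})$$
*satisfy (iv). A representation satisfying (iv) is non-polar and satisfies none of (i)–(iii).*

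So the conclusion of [GoG] holds if and only if $W/H$ is not isometric to $V_*/G_*$. Theorem A proves that conclusion in every case where it is true, including all cases of abstract copolarity 7 and 8. Like (i) and (ii), alternative (iv) is defined by a reduction. We do not decide whether it contains further representations.

The simplification comes from Lemma 2. Together with a five-row table, it gives $\dim V\le18$ for all three Lie algebras, whether or not the group is connected. None of the four tools mentioned above is needed.

## 2. Quoted facts

A point of $V$ is *important* if it projects to a stratum of codimension one in $V/G$. The orbit space *has boundary* if such a point exists.

The proof of Theorem A uses three facts from [GL], on which [GoG] also rests. Numbers refer to the arXiv versions of both papers. In (F1) and (F2), $(G,V)$ is a minimal reduction of a non-polar irreducible representation of a connected group.

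**(F1)** The principal isotropy group of $G$ is trivial, so $\dim V=\dim G+c$. The space $V/G$ has boundary. The group $G$ is generated by $G^0$ and the isotropy groups of important points. [GL, §1.2, §1.4, Proposition 1.2, §4.3]

**(F2)** Either $G^0$ is a torus or it acts irreducibly. [GL, Corollary 1.7]

**(F3)** A non-polar irreducible representation of a connected group with $c\le5$ has abstract copolarity at most 3, or has a group of dimension at most 7, or is the representation in (iii). The last of these has $c=5$. [GL, Theorem 1.8 and §2.3; the case $c\le 3$ is due to Straume]

Thus the work lies in the range $c\ge6$.

## 3. Proof of Theorem A

For an involution $w\in G$, let $V_\pm$ be its $(\pm1)$-eigenspaces, and let $\mathfrak g_-$ be the $(-1)$-eigenspace of $\operatorname{Ad}w$.

The first lemma is the slice computation of [GL]. The idea of using an involution even when the isotropy group is connected appears in [GKW].

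**Lemma 1.** *Suppose $G$ has trivial principal isotropy group. Let $L$ be the isotropy group of an important point. Then $L$ is the unit sphere $S^a$ of $\mathbb R^{a+1}=\mathbb R$, $\mathbb C$ or $\mathbb H$, and as $L$-modules*
$$V\cong\mathfrak g/\mathfrak l\ \oplus\ \mathbb R^{a+1}\ \oplus\ (\text{trivial}).\tag{1}$$
*The involution $w=-1\in S^a=L$ satisfies*
$$\dim V_-=\dim\mathfrak g_-+a+1.\tag{2}$$
*If $a>0$, then $w\in G^0$.*

*Proof.* The tangent space to the orbit is $\mathfrak g/\mathfrak l$. Since the point is important, the normal space is the sum of a trivial module and a module on whose unit sphere $L$ is transitive. The action on this sphere is free, because the principal isotropy group is trivial. So $L$ is $S^0$, $S^1$ or $S^3$ with its standard action, which gives (1). Since $w$ is central in $L$, it acts trivially on $\mathfrak l$, and (2) follows. The last claim holds because $S^1$ and $S^3$ are connected. ∎

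The second lemma is an infinitesimal version of a familiar device from finite group theory, which bounds fixed spaces by generating a group with few conjugates (see, for example, [GS]).

**Lemma 2.** *Suppose $G^0$ acts irreducibly and $w\in G$ is an involution. If the Lie algebra generated by $X_1,\dots,X_k\in\mathfrak g_-$ is a nonzero ideal of $\mathfrak g$, then*
$$\dim V\le(k+1)\dim V_-.$$

*Proof.* Each $X_j$ anticommutes with $w$, so $v\mapsto(X_1v,\dots,X_kv)$ maps $V_+$ to $(V_-)^k$. Its kernel is annihilated by the ideal. The vectors annihilated by a nonzero ideal form a proper $G^0$-invariant subspace, which must be zero. Hence $\dim V_+\le k\dim V_-$. ∎

**Proposition 3.** *Suppose $G$ has trivial principal isotropy group, $G^0$ acts irreducibly, and $\mathfrak g$ is one of*
$$\mathfrak u(1)\oplus\mathfrak{su}(2)^2,\qquad\mathfrak{su}(3),\qquad\mathfrak u(3).$$
*Let $L$, $a$, $w$ be as in Lemma 1. Then:*

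*(a) $\mathfrak g_-\ne0$ and $a\le1$.*

*(b) If $c\ge6$, then $(G^0,V)\cong(K_*,V_*)$ and $w$ is complex linear.*

*Proof.* Put $\mathfrak s=[\mathfrak g,\mathfrak g]$. By Schur's lemma, a nonzero centre of $\mathfrak g$ is spanned by a complex structure on $V$. The possible modules are therefore the following.

- For $\mathfrak u(1)\oplus\mathfrak{su}(2)^2$, we have $V=\mathbb C^m\otimes\mathbb C^n$ with $2\le m\le n$.
- For $\mathfrak u(3)$, $V$ is the complex $\mathfrak{su}(3)$-module with some highest weight $(r,s)\neq(0,0)$. Its dimension $(r+1)(s+1)(r+s+2)$ is $6$, $12$, $16$ or at least $20$. Dimension 16 gives $(K_*,V_*)$.
- For $\mathfrak{su}(3)$, the list is the same, except that one takes a real form when $r=s$. The dimension is $6$, $8$, $12$ or at least $20$.

(a) Note that $\dim V>\dim G\ge7$. If $\mathfrak g_-=0$, then $V_-$ is $G^0$-invariant, and (2) gives $1\le\dim V_-\le4$. This contradicts irreducibility.

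Suppose $a=3$. If $\mathfrak s=\mathfrak{su}(2)^2$, or if $\mathfrak l$ is conjugate to $\mathfrak{so}(3)\subset\mathfrak{su}(3)$, then $L$ acts on $\mathfrak g$ through $SO(3)$. This gives $\mathfrak g_-=0$, which we have excluded.

So $\mathfrak l$ is a root subalgebra of $\mathfrak{su}(3)$, and $\mathfrak g/\mathfrak l\cong\mathbb H\oplus(\text{trivial})$. By (1), all weights of $L$ on $V$ are $0$ or $\pm1$. All roots are conjugate to the highest root, so $r+s$ is one of these weights. Hence $r+s=1$ and $\dim V=6$, a contradiction.

(b) *Step 1: the table.* Up to automorphisms, $\mathfrak s$ has the five nontrivial involutions below. In each row, some $k$ elements of $\mathfrak s_-$ generate a nonzero ideal. The bound on $a$ follows from (a) and from the fact that $w\in G^0$ when $a=1$.

| Row | $\mathfrak s$ | Involution | $\dim\mathfrak s_-$ | $k$ | $a$ | $(k+1)(\dim\mathfrak s_-+a+1)$ |
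|---|---|---|---|---|---|---|
| 1 | $\mathfrak{su}(2)^2$ | inner, trivial on one factor | 2 | 2 | $\le1$ | $\le12$ |
| 2 | $\mathfrak{su}(2)^2$ | exchange of the factors | 3 | 3 | $0$ | $16$ |
| 3 | $\mathfrak{su}(2)^2$ | inner, nontrivial on both factors | 4 | 2 | $\le1$ | $\le18$ |
| 4 | $\mathfrak{su}(3)$ | $\operatorname{Ad}\operatorname{diag}(1,-1,-1)$ | 4 | 2 | $\le1$ | $\le18$ |
| 5 | $\mathfrak{su}(3)$ | complex conjugation | 5 | 2 | $0$ | $18$ |

We check the column $k$. In rows 1 and 3, $\mathfrak s_-$ contains a plane in one factor, and this plane generates the factor. In row 2, a basis of $\mathfrak s_-=\{(X,-X)\}$ generates $\mathfrak s$.

A proper subalgebra of $\mathfrak{su}(3)$ either has a common eigenvector in $\mathbb C^3$ or is conjugate to $\mathfrak{so}(3)$. In the second case it consists of singular matrices. Therefore each of the following pairs in $\mathfrak s_-$ generates $\mathfrak{su}(3)$; here $E_{jl}$ are the matrix units.

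- Row 4: $X=E_{21}-E_{12}$ and $Y=i(E_{12}+E_{21})+E_{31}-E_{13}$. We have $\det[X,Y]=-2i\neq0$, and a common eigenvector would lie in $\ker[X,Y]$.
- Row 5: $X=i\operatorname{diag}(1,2,-3)$ and $Y=i\sum_{j\ne l}E_{jl}$. The matrix $X$ is invertible and shares no eigenvector with $Y$.

*Step 2: the bound.* Suppose $\mathfrak g$ has a nonzero centre on which $w$ acts as $-1$. Then $a=0$, and Lemma 2 applies with $k=1$ to a generator of the centre. With (2), it gives $\dim V\le2(\dim\mathfrak s_-+2)$. This is at most 12 if $\dim G=7$, and at most 14 if $\dim G=9$. In both cases $c\le5$, contrary to assumption.

So $w$ centralizes the centre, and it is complex linear when the centre is nonzero. Now $\mathfrak g_-=\mathfrak s_-\ne0$. By Lemma 2 and (2), the last column of the table bounds $\dim V$. Thus
$$\dim G+6\le\dim V\le18.$$
The only modules in this range are $V_*$, $\mathbb C^2\otimes\mathbb C^4$ and $\mathbb C^3\otimes\mathbb C^3$.

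*Step 3: the two tensor products.* Both are too large for row 1. Row 2 requires $m=n$, and $\mathbb C^3\otimes\mathbb C^3$ is too large for it.

In row 3, Schur's lemma shows that $w$ is a unit scalar times the action of a pair $(g_1,g_2)\in SU(2)^2$, with each $g_j$ conjugate to $\operatorname{diag}(i,-i)$. Such a $g_j$ has trace $0$ or $\pm1$ in every complex irreducible module of $SU(2)$. Hence
$$\dim V_-=mn-\operatorname{tr}_{\mathbb C}w\ge 8-1=7.$$
But (2) gives $\dim V_-\le6$. Only $V_*$ remains. ∎

**Lemma 4.** *The representation $(K_*,V_*)$ has cohomogeneity 7, and $V_*/K_*$ has no boundary.*

*Proof.* For generic $Z$, both $\operatorname{tr}Z^2$ and $\operatorname{tr}Z^3$ are nonzero, and $Z$, $Z^*$ have no common eigenvector. If $\lambda gZg^{-1}=Z$, then $\lambda^2=\lambda^3=1$, so $\lambda=1$. Then $g$ commutes with $Z$ and $Z^*$, so it is scalar. Thus the principal isotropy group is trivial and $c=16-9=7$.

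Suppose there is an important point. Its involution $w\in U(1)\times PSU(3)$ is non-central by Proposition 3(a). So it is conjugate to $\pm\operatorname{Ad}\operatorname{diag}(1,-1,-1)$. For either sign, $\dim V_-=8$ and $\dim\mathfrak g_-=4$. Then (2) gives $a=3$, contradicting Proposition 3(a). ∎

**Proof of Theorem A.** Let $(G,V)$ be a minimal reduction, and assume that (i)–(iii) fail. Since $\dim H>\dim G\ge7$, (F3) gives $c\ge6$.

By (F2), $G^0$ acts irreducibly, so its centre has dimension at most one. The compact simple Lie algebras of dimension at most 9 are $\mathfrak{su}(2)$ and $\mathfrak{su}(3)$. The case $\mathfrak g=\mathfrak{su}(2)^3$ would give (ii). Hence $\mathfrak g$ is one of the three algebras in Proposition 3.

By (F1) and Proposition 3(b), $(G^0,V)=(K_*,V_*)$ and $G$ is generated by complex linear maps. The map $\tau$ induces the nontrivial outer automorphism class of $\mathfrak{su}(3)$. So, by Schur's lemma, every complex linear isometry normalizing $K_*$ lies in $G_*$. Thus $K_*\subset G\subset G_*$. Since $V/G$ has boundary, Lemma 4 gives $G=G_*$. ∎

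## 4. Proof of Theorem B

This section uses three further facts.

**(F4)** (Luna–Richardson–Straume; see [GL, §1.1].) If $P$ is a principal isotropy group of $(G,V)$, the inclusion $V^P\subset V$ induces an isometry $V^P/N_G(P)\to V/G$.

**(F5)** Suppose $V/G$ and $V'/G'$ are isometric. Then $G$ is irreducible if and only if $G'$ is. If moreover $V/G^0$ has no boundary, then $\dim V\le\dim V'$, and $V'/(G')^0$ is isometric to $V/G_1$ for some subgroup $G_1$ of finite index in $G$. [GL, §5.2, Propositions 1.1 and 3.1]

**(F6)** Every isometry in the identity component of $\operatorname{Isom}(V/G)$ lifts to a $G$-equivariant isometry of $V$. [M, Theorem A]

### The two examples reduce to $(G_*,V_*)$

For $\mathbb F=\mathbb C,\mathbb H,\mathbb O$, let $J_{\mathbb F}$ be the Jordan algebra of Hermitian $3\times3$ matrices, with product $A\circ B=\frac12(AB+BA)$. Its automorphism group $\Gamma_{\mathbb F}$ is, respectively,
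$$PSU(3)\rtimes\langle\tau\rangle,\qquad Sp(3)/\{\pm1\},\qquad F_4.$$
The traceless part of $J_{\mathbb F}$ is an absolutely irreducible $\Gamma_{\mathbb F}$-module of dimension $8$, $14$ or $26$.

Let $W_{\mathbb F}$ be the space of pairs $(A,B)$ of traceless elements, with $SO(2)$ rotating the pair. The group $SO(2)\times\Gamma_{\mathbb F}$ acts irreducibly on $W_{\mathbb F}$. For $\mathbb F=\mathbb H,\mathbb O$ these are the representations in Theorem B, with groups of dimension 22 and 53. For $\mathbb F=\mathbb C$, the map $(A,B)\mapsto A+iB$ identifies the representation with $(G_*,V_*)$.

Let $\mathbb F=\mathbb H$ or $\mathbb O$. Every pair can be moved into $W_{\mathbb C}$ by $\Gamma_{\mathbb F}$, in three steps.

1. Diagonalize $A$.
2. Make $B_{12}$ and $B_{13}$ real, keeping $A$ fixed. For $\mathbb H$, conjugate by a diagonal matrix of unit quaternions. For $\mathbb O$, use the subgroup $Spin(8)$ fixing the diagonal matrices, which acts on these two entries transitively on $S^7\times S^7$.
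3. Make $B_{23}$ complex, by applying an automorphism of $\mathbb F$ to all entries.

See [H, Chapter 14] for these standard facts about $F_4$, $Spin(8)$ and $G_2=\operatorname{Aut}\mathbb O$.

A dense set of the resulting pairs has the following properties: $A$ has distinct eigenvalues, $B_{12}B_{13}\ne0$, and $B_{23}\notin\mathbb R$. Since the principal points form an open set, some such pair is $\Gamma_{\mathbb F}$-principal.

Together with the identity matrix, this pair generates $J_{\mathbb C}$. Indeed, polynomials in $A$ give the $E_{jj}$. The elements $E_{jj}\circ(E_{ll}\circ B)$, for $j\neq l$, isolate the three off-diagonal parts of $B$. Products and real linear combinations of these give all off-diagonal elements of $J_{\mathbb C}$.

Hence the pointwise stabilizer $P$ of $J_{\mathbb C}$ is a principal isotropy group of $(\Gamma_{\mathbb F},W_{\mathbb F})$. It contains the automorphisms of $\mathbb F$ that fix $\mathbb C$, whose common fixed set in $\mathbb F$ is exactly $\mathbb C$. Therefore $W_{\mathbb F}^P=W_{\mathbb C}$, and $N(P)/P$ is the group of automorphisms of $J_{\mathbb C}$ that extend to $J_{\mathbb F}$.

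All automorphisms of $J_{\mathbb C}$ extend. The group $PSU(3)$ is generated by exponentials of the derivations $[M_A,M_B]$, where $A,B\in J_{\mathbb C}$ and $M_A$ is Jordan multiplication by $A$. The same formula defines derivations of $J_{\mathbb F}$. Also, $\tau$ acts on $J_{\mathbb C}$ by complex conjugation of the entries, which extends to an automorphism of $\mathbb F$.

By (F4), the inclusion induces an isometry $W_{\mathbb C}/\Gamma_{\mathbb C}\to W_{\mathbb F}/\Gamma_{\mathbb F}$. It commutes with $SO(2)$, so
$$W_{\mathbb F}/(SO(2)\times\Gamma_{\mathbb F})\cong V_*/G_*.$$

### The reduction is minimal, and (i)–(iii) fail

Let $(G',V')$ be any representation with orbit space $V_*/G_*$. By Lemma 4 its cohomogeneity is 7, which excludes (iii). By Lemma 4 and (F5), $\dim V'\ge16$, and so
$$\dim G'\ge\dim V'-7\ge9.$$
Hence $(G_*,V_*)$ is a minimal reduction of both examples, and no representation with this orbit space is polar.

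Every minimal reduction acts on a space of dimension $9+7=16$, by (F1). Since $O(16)$ contains no 9-dimensional torus, (i) fails.

Finally, suppose $K'=(G')^0$ has Lie algebra $\mathfrak{su}(2)^k$. Then $k\ge3$. By (F5), $V'/K'$ is isometric to $V_*/K_*$ or to $V_*/G_*$, and so $K'$ is irreducible.

Thus $V'$ comes from a tensor product $\mathbb C^{n_1}\otimes\dots\otimes\mathbb C^{n_k}$ with all $n_j\ge2$. It is a real form of this product if an even number of the $n_j$ are even, and the whole product otherwise. The inequalities $16\le\dim V'\le3k+7$ leave only $(2,2,2)$ and $(2,2,2,2)$. The latter is $SO(4)\times SO(4)$ acting on $\mathbb R^4\otimes\mathbb R^4$, which has cohomogeneity 4. So $V'=\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^2$.

A unit scalar $\lambda$ multiplies Cayley's hyperdeterminant, a nonzero $K'$-invariant quartic on $V'$, by $\lambda^4$. So the circle of scalars acts nontrivially on $V'/K'$ by isometries. On the other hand, an isometry of $V_*$ commuting with $K_*$ is a unit scalar, and hence lies in $K_*$. By (F6), neither $V_*/K_*$ nor $V_*/G_*$ admits a nontrivial isometric circle action. This contradiction shows that (ii) fails. ∎

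**Remark (where the case was lost).** Section 5.2 of [GoG] takes the outer automorphism group of $G^0$ to be generated by complex conjugation of $U(3)$, which inverts the centre. For $G^0=U(1)\times PSU(3)$ that group is $\mathbb Z_2\times\mathbb Z_2$, and $\tau$ induces an outer automorphism that fixes the centre. It satisfies the dimension formula of that section,
$$\dim V=10-\dim Z_{G^0}(w)+\dim V^w,$$
which for $w=\tau$ reads $16=10-4+10$. This is row 5 of our table.
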